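\documentclass[11pt,oneside,reqno]{article}
\usepackage[width=15.7cm,height=24cm,centering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Martingale central limit theorems over rectangles\\ under arbitrary covariance}
\author{Claude}
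\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We prove a Berry--Esseen bound over rectangles for martingales in $\R^d$ with no restriction on the correlations or on the individual conditional covariance matrices. If the $n$ increments have coordinates of order $n^{-1/2}$ and the predictable quadratic variation equals a correlation matrix, the error is $O(n^{-1/2}\log^{5/2}(dn)\log n)$. A random quadratic variation costs the square root of its largest entrywise deviation, again up to logarithms. Both rates are optimal apart from logarithmic factors. We deduce a high-dimensional form of the Heyde--Brown--Haeusler inequality, a Yurinskii coupling for maxima, Cram\'er-type moderate deviations and bounds for boundary crossing probabilities. The proof rests on a new dimension-free inequality that compares a martingale with slightly dilated Gaussian vectors on log-concave test functions.

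\section{Introduction}

Estimators computed from time series, adaptive experiments and stochastic algorithms are usually martingales to first order. Simultaneous inference with such estimators requires a Gaussian approximation to $\P(S_n\in A)$, where $S_n$ is a martingale in $\R^d$ and $A$ is a rectangle. Often $d$ is larger than $n$. The coordinates may be values of an estimator on a fine grid, or one statistic observed at many times, so they tend to be strongly correlated and their covariance matrix may be singular.

For $d=1$ the optimal rates are classical (\citealp{HB70,Bol82,Hae88,Mou13}). In several dimensions, \citet{CMU25} obtained Yurinskii couplings, and \citet{FKS26} obtained $p$-Wasserstein bounds for every $\ell_r$ norm. Without ellipticity, the bound of \citet{FKS26} for $r=\infty$ is typically of order $(d/\sqrt n)^{1/3}$ up to logarithms. They ask whether the rate, the factor $d$ and the moment requirements can be improved. A coupling of the whole vector cannot have logarithmic dependence on $d$. Indeed, if the increments are randomly chosen and randomly signed rows of a Hadamard matrix, divided by $\sqrt n$, then $S_n$ is $n$-sparse in an orthonormal basis, and its $\ell_\infty$ distance from a standard Gaussian vector stays bounded below when $d/n\to\infty$. Probabilities of rectangles are not subject to this obstruction.

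For independent summands, bounds over rectangles that are logarithmic in $d$ go back to \citet{CCK13,CCK17}. Rates close to $n^{-1/2}$ were first obtained for nondegenerate covariance; see \citet{CCK23} and \citet{AL26}. The restriction on the covariance was removed only recently. \citet{GZ26} reached $n^{-1/3}$, and \citet{LM26} and \citet{CCKK26} reached $n^{-1/2}$ up to logarithms. For martingales, the bounds of \citet{BO18}, \citet{KS22} and \citet{WLKR26} converge more slowly. The closest result to ours is that of \citet{SS26}. They obtain the optimal rate up to powers of $\log n$, and they allow a random quadratic variation, but they assume that the limiting correlation matrix satisfies
\begin{equation}\label{eq:sparse}
\max_j\sum_k|\Sigma_{jk}|^s\le M\qquad\text{for fixed $s>0$ and $M<\infty$}.
\end{equation}
Each coordinate is then strongly correlated with only boundedly many others. This excludes equicorrelation, fine grids and partial sum processes.

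In this paper we remove every such condition. Let the increments be bounded by $\eps$ in $\ell_\infty$, let $Q$ be the predictable quadratic variation, and let $G\sim N(0,\Sigma)$ for any correlation matrix $\Sigma$. We show that, for all $\delta\ge0$ and all rectangles $A$,
\begin{equation}\label{eq:intro}
|\P(S_n\in A)-\P(G\in A)|\le C\eps\log^{5/2}(2dn)\log n+C\sqrt\delta\log^2(2dn)+\P(\|Q-\Sigma\|_{\max}>\delta),
\end{equation}
where $C$ is universal. The conditional covariance matrices may be random, singular and chosen adaptively.

This adaptivity is the main difficulty. The Lindeberg error of one step involves the curvature of the smoothed test function in the direction of that step. A martingale can spend its variance in whichever direction the curvature is currently largest, and its increments cannot be put in random order. We do not try to sum these errors. For a log-concave test function that is smooth at scale $1/\beta$, we absorb them by changing the variance of the remaining Gaussian, and an exponent, by a relative amount of order $\beta\eps$ (Proposition~\ref{prop:key}). This gives a \emph{relative} error of order $\beta\eps$. We then expand the indicator of a rectangle over dyadic scales. The part at scale $1/\beta$ is a combination of log-concave functions with total Gaussian mass of order $1/\beta$, so every scale contributes about $\eps$.

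The logarithmic factors in \eqref{eq:intro} are probably not the best possible. The known lower bound has $\log^{3/2}d$ where we have $\log^{5/2}(dn)$, and we do not close this gap. In particular, when $\log d$ is a power of $n$, the results for independent sums and the result under \eqref{eq:sparse} remain sharper in their own settings.

Section~\ref{sec:main} states the main results and Section~\ref{sec:app} gives three applications. The main results are proved in Section~\ref{sec:proof}, using lemmas from Section~\ref{sec:lem}. The applications are proved in Section~\ref{sec:proofapp}.

\paragraph{Sources of ideas.}
Swapping one increment against the Gaussian that carries the remaining variance is standard; see \citet{Bol82}, \citet{Rol18} and \citet{FKS26}. The class $\U(\beta)$ below is a form of the generalized self-concordance of \citet{Bach10}. The variational formula in Lemma~\ref{lem:closure} is of the type introduced by \citet{BBN03}. Correcting an indefinite covariance remainder by a finite sum of derivatives is an idea of \citet{SS26}; what Lemma~\ref{lem:T} adds is that the correction preserves our class of test functions. Lemma~\ref{lem:orthant} uses the method of \citet{Naz03}. Gaussian surface estimates of a similar kind appear in the recent work on independent sums, and we claim no novelty for that lemma.

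\section{Main results}\label{sec:main}

\paragraph{Notations.}
We write $|x|_\infty=\max_j|x_j|$, $|x|$ for the Euclidean norm, $\|H\|_{\max}=\max_{j,k}|H_{jk}|$ and $\one=(1,\dots,1)^\top$. Inequalities between vectors are coordinatewise. The derivative in the direction $u$ is $\partial_u$. For $\Pi\succeq0$, let
\[
P_\Pi f(x)=\E f(x+\Pi^{1/2}Z),\qquad Z\sim N(0,I_d).
\]
A rectangle is a product of intervals of any type, and $\rho(X,Y)$ is the supremum of $|\P(X\in A)-\P(Y\in A)|$ over all rectangles $A$. The letters $C,c$ denote positive universal constants, which may change from line to line. Constants implied by $O(\cdot)$ in the proofs are also universal.

\subsection{The key proposition}

Fix a norm $\|\cdot\|$ on $\R^d$. For $\beta>0$, let $\U(\beta)$ be the class of convex functions $U\in C^2(\R^d)$ such that, for all $x,u,v\in\R^d$,
\begin{equation}\label{eq:class}
|U(x+v)-U(x)|\le\beta\|v\|,\qquad \partial_u^2U(x+v)\le e^{\beta\|v\|}\,\partial_u^2U(x).
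\end{equation}

\begin{proposition}\label{prop:key}
There is a universal constant $C_0$ with the following property. Let $w=e^{-U}$ with $U\in\U(\beta)$. Let $\xi$ be a centered random vector with covariance matrix $V$ and $\|\xi\|\le\eps$ a.s. If $C_0\beta\eps\le\kappa\le1/4$, then for all $\Pi\succeq0$ and $x\in\R^d$,
\begin{align*}
\E\big[\{P_\Pi w(x+\xi)\}^{1-2\kappa}\big]&\le\{P_{\Pi+(1-\kappa)V}\,w(x)\}^{1-2\kappa},\\
\E\big[\{P_\Pi w(x+\xi)\}^{1+2\kappa}\big]&\ge\{P_{\Pi+(1+\kappa)V}\,w(x)\}^{1+2\kappa}.
\end{align*}
\end{proposition}

\begin{remark}
The Gaussian convolution inequality of \citet[Proposition~2.1]{FKS26} has a remainder that involves $(\Pi+V)^{-1/2}\xi$. Summing these remainders produces the factor $d$. Proposition~\ref{prop:key} has no remainder and assumes no relation between $\Pi$ and $V$.
\end{remark}

\subsection{Martingale CLTs}

Let $n\ge2$, and let $\xi_1,\dots,\xi_n$ be square integrable martingale differences in $\R^d$ with respect to a filtration $(\F_k)_{k=0}^n$. Put
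\[
S_k=\sum_{i\le k}\xi_i,\qquad V_k=\E[\xi_k\xi_k^\top\mid\F_{k-1}],\qquad Q_k=\sum_{i\le k}V_i,\qquad Q=Q_n.
\]
Let $\Sigma\succeq0$ be deterministic and let $G\sim N(0,\Sigma)$. We do not require $\Sigma=\E Q$. Iterating the key proposition gives a comparison in which neither $d$ nor $n$ appears.

\begin{theorem}[Dimension-free comparison]\label{thm:comp}
Suppose that $Q=\Sigma$ and $\|\xi_k\|\le\eps$ a.s.\ for all $k$. Let $w=e^{-U}$ with $U\in\U(\beta)$, and let $C_0\beta\eps\le\kappa\le1/4$. Then
\[
\E\big[w(S_n)^{1-2\kappa}\big]\le\big\{\E w(\sqrt{1-\kappa}\,G)\big\}^{1-2\kappa},\qquad
\E\big[w(S_n)^{1+2\kappa}\big]\ge\big\{\E w(\sqrt{1+\kappa}\,G)\big\}^{1+2\kappa}.
\]
\end{theorem}

From now on the norm is $|\cdot|_\infty$. The next theorem is our main result. Its normalization can always be arranged by rescaling coordinates of positive variance, which maps rectangles to rectangles.

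\begin{theorem}[Rectangles]\label{thm:main}
Suppose that $\Sigma_{jj}=1$ for all $j$ and $|\xi_k|_\infty\le\eps$ a.s.\ for all $k$. Let $\delta\ge0$ and $\Lambda\ge\log(2dn)$, and put
\[
\Delta=\eps\Lambda^{5/2}\log n+\sqrt\delta\,\Lambda^2.
\]
If $\Delta\le c$, then for every rectangle $A$,
\[
|\P(S_n\in A)-\P(G\in A)|\le C\Delta\,\P(G\notin A)+Ce^{-\Lambda}+\P(\|Q-\Sigma\|_{\max}>\delta).
\]
\end{theorem}

\begin{corollary}[Nearly $n^{-1/2}$ rate]\label{cor:BE}
If $\Sigma_{jj}=1$ for all $j$ and $|\xi_k|_\infty\le\eps$ a.s.\ for all $k$, then \eqref{eq:intro} holds for every $\delta\ge0$. In particular, if $\eps=B/\sqrt n$ and $\|Q-\Sigma\|_{\max}\le B^2/n$ a.s., then
\[
\rho(S_n,G)\le\frac{CB\log^{5/2}(2dn)\log n}{\sqrt n}.
\]
\end{corollary}

\begin{remark}
(a) For $d=1$ and $Q=1$, the error can be of order $n^{-1/2}\log n$ (\citealp{Bol82}). For $\Sigma=I_d$ and fixed $B\ge2$, \citet{SS26} prove a worst-case lower bound of order $1\wedge\{n^{-1/2}\log^{3/2}(ed)+\sqrt{\delta\log(ed)}\}$ under $\|Q-\Sigma\|_{\max}\le\delta$. Thus the powers of $n$ and $\delta$ are optimal.

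(b) A simple example is $\xi_k=e_ka_{i_k}/\sqrt n$. Here $a_1,\dots,a_n\in[-1,1]^d$ are fixed, $(i_k)$ is a predictably chosen permutation, and the $e_k$ are bounded scalar martingale differences with conditional variance one. Each $V_k$ has rank at most one and depends on the past, while $Q=n^{-1}\sum_ia_ia_i^\top$ is deterministic and need not satisfy \eqref{eq:sparse}.
\end{remark}

For unbounded increments we obtain the following.

\begin{corollary}[Finite moments]\label{cor:mom}
Suppose that $\Sigma_{jj}=1$ for all $j$. For every $q>2$,
\[
\rho(S_n,G)\le C\big\{\log^{5/2}(2dn)\log n\big\}^{q/(q+1)}
\Big\{\sum_{k=1}^n\E|\xi_k|_\infty^q+\E\|Q-\Sigma\|_{\max}^{q/2}\Big\}^{1/(q+1)},
\]
where $C$ does not depend on $q$.
\end{corollary}

\begin{remark}
Apart from the logarithms, this is the one-dimensional inequality of \citet{HB70} and \citet{Hae88}, with absolute values replaced by maximum norms. The exponent $1/(q+1)$ cannot be improved (\citealp{Hae88,Mou13}). The corresponding rate of \citet{SS26} requires \eqref{eq:sparse} and $q\le3$, and has a better power of $\log d$.
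\end{remark}

\section{Applications}\label{sec:app}

\subsection{The Yurinskii coupling for maxima}

\begin{theorem}\label{thm:yur}
Suppose that $\Sigma_{jj}=1$ for all $j$. For every $\eta>0$ there is, on an extension of the probability space, a random variable $T$ distributed as $|G|_\infty$ such that
\[
\P\big(\big||S_n|_\infty-T\big|>\eta\big)\le C\rho(S_n,G)\Big(1+\frac{\sqrt{\log(2dn)}}{\eta}\Big)+\frac1n.
\]
\end{theorem}

When $\eps=O(n^{-1/2})$ and $Q=\Sigma$, any tolerance $\eta$ of larger order than $n^{-1/2}\log^3(dn)\log n$ therefore suffices, provided that $\eta$ is bounded. The tolerance obtained by coupling the whole vector in \citet[Theorem~3.1]{FKS26} is of order $d^{1/3}n^{-1/6}$ up to logarithms.

\subsection{Cram\'er-type moderate deviations}

\begin{theorem}\label{thm:md}
Suppose that $\Sigma_{jj}=1$ for all $j$, and that $|\xi_k|_\infty\le B/\sqrt n$ for all $k$ and $\|Q-\Sigma\|_{\max}\le B^2/n$ a.s. For $x\ge0$, put $\gamma_x=Bn^{-1/2}\{x^2+\log(2dn)\}^{5/2}\log n$. If $\gamma_x\le c$, then
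\[
\Big|\frac{\P(|S_n|_\infty>x)}{\P(|G|_\infty>x)}-1\Big|\le C\gamma_x.
\]
\end{theorem}

The moderate deviation bound of \citet[Theorem~3.2]{FKS26}, for the Euclidean norm, covers a longer range of $x$. It needs uniformly elliptic conditional covariances, and its constant depends on $d$.

\subsection{Boundary crossing}

Since no correlation condition is needed, the whole path of the martingale can be treated as one vector. Let $(G_k)$ be a centered Gaussian sequence in $\R^d$ with independent increments, and let $\Sigma_k$ be the covariance matrix of $G_k$.

\begin{theorem}\label{thm:path}
Suppose that $|\xi_k|_\infty\le\eps$ a.s.\ for all $k$. Let $I\subset\{1,\dots,n\}$ and $\sigma>0$ be such that $(\Sigma_k)_{jj}\ge\sigma^2$ for all $k\in I$ and all $j$. For all rectangles $A_k$ and all $\delta\ge0$,
\begin{multline*}
\big|\P(S_k\in A_k\text{ for all }k\in I)-\P(G_k\in A_k\text{ for all }k\in I)\big|\\
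\le\frac C\sigma\big\{\eps\log^{5/2}(2dn)\log n+\sqrt\delta\log^2(2dn)\big\}+\P\Big(\max_{k\in I}\|Q_k-\Sigma_k\|_{\max}>\delta\Big).
\end{multline*}
\end{theorem}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $(s,a)$ be either $(1-\kappa,1-2\kappa)$ or $(1+\kappa,1+2\kappa)$. For $t\in[0,1]$, put
\[
U_t=-\log P_{\Pi+s(1-t)V}\,w,\qquad F(t)=\E\exp\{-aU_t(x+\sqrt t\,\xi)\}.
\]
The left side of the desired inequality is $F(1)$ and the right side is $F(0)$. By Lemma~\ref{lem:closure}, $U_t\in\U(3\beta)$.

Let $\xi'$ be an independent copy of $\xi$. Since $\E\xi=0$, any $f\in C^2$ satisfies
\[
\frac d{dt}\E f(x+\sqrt t\,\xi)=\frac12\int_0^1\E\,\partial_\xi^2f(x+\theta\sqrt t\,\xi)\,d\theta.
\]
Together with the heat equation, this gives, for $0<t<1$,
\begin{equation}\label{eq:Fprime}
\begin{split}
F'(t)={}&\frac a2\int_0^1\E\Big[\big(e^{-aU_t}\{a(\partial_\xi U_t)^2-\partial_\xi^2U_t\}\big)(x+\theta\sqrt t\,\xi)\Big]d\theta\\
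&-\frac{as}2\,\E\Big[\big(e^{-aU_t}\{(\partial_{\xi'}U_t)^2-\partial_{\xi'}^2U_t\}\big)(x+\sqrt t\,\xi)\Big].
\end{split}
\end{equation}

We move all arguments to $x$. Write $g_u=\{\partial_uU_t(x)\}^2$ and $h_u=\partial_u^2U_t(x)$, and let $\|v\|\le\eps$. We may take $C_0\ge1$, so that $\beta\eps\le1/4$. By \eqref{eq:class},
\[
e^{-aU_t(x+v)}=e^{-aU_t(x)}\{1+O(\beta\eps)\},\qquad \partial_u^2U_t(x+v)=h_u\{1+O(\beta\eps)\}.
\]
The Cauchy--Schwarz inequality for the positive semidefinite Hessian, and the bound $\partial_v^2U_t\le9\beta^2\eps^2$ from Lemma~\ref{lem:closure}, give
\[
|\partial_uU_t(x+v)-\partial_uU_t(x)|\le\int_0^1(\partial_u^2U_t\,\partial_v^2U_t)^{1/2}(x+\theta v)\,d\theta\le C\beta\eps\sqrt{h_u}.
\]
Hence $\{\partial_uU_t(x+v)\}^2=g_u+O(\beta\eps)(g_u+h_u)$. With $g=\E g_\xi$ and $h=\E h_\xi$, identity \eqref{eq:Fprime} becomes
\[
F'(t)=\frac a2e^{-aU_t(x)}\big\{(a-s)g-(1-s)h+O(\beta\eps)(g+h)\big\}.
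\]
The sum $(a-s)g-(1-s)h$ equals $-\kappa(g+h)$ for the first choice of $(s,a)$, and $\kappa(g+h)$ for the second. Both $g$ and $h$ are nonnegative. If $C_0$ is large enough, then $F'\le0$ in the first case and $F'\ge0$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The matrix $\Sigma-Q_k$ is positive semidefinite and $\F_{k-1}$-measurable. With $(s,a)$ as above, apply Proposition~\ref{prop:key} conditionally on $\F_{k-1}$. It shows that $\{P_{s(\Sigma-Q_k)}w(S_k)\}^a$, $0\le k\le n$, is a supermartingale for the first choice and a submartingale for the second. Compare $k=0$ with $k=n$.
\end{proof}

To prove Theorem~\ref{thm:main}, we use the following test functions. For $\beta>0$ and $y\in\R^d$, set $y_0=0$ and
\begin{equation}\label{eq:softmax}
\pi_j(y)=\frac{e^{\beta y_j}}{\sum_{i=0}^de^{\beta y_i}},\qquad 0\le j\le d.
\end{equation}
The function $\pi_0$ is a smoothed indicator of $\{y\le0\}$. A \emph{cell} is a translate of $\pi_j$ or of $\pi_0\pi_j$, where $1\le j\le d$. Cells take values in $(0,1)$. Given $\Lambda$, we write
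\[
t(b)=\P(G\not\le b)+e^{-3\Lambda},\qquad t_\beta(b)=\E\{1-\pi_0(G-b)\}+e^{-3\Lambda}.
\]
The next proposition treats a single scale. The gain of a factor $\beta^{-1}$ in \eqref{eq:local2} is what allows us to sum over scales.

\begin{proposition}\label{prop:local}
Suppose that $\Sigma_{jj}\ge1$ for all $j$, and that $|\xi_k|_\infty\le\eps$ for all $k$ and $\|Q-\Sigma\|_{\max}\le\delta$ a.s. Let $\Lambda\ge\log(2dn)$ and $\beta(\eps\Lambda+\sqrt{\delta\Lambda})\le c_1$, where $c_1\le1$ is a small universal constant. Put $\theta=\beta\eps\Lambda+\beta^2\delta$. For every $b\in\R^d$,
\begin{align}
|\E\pi_0(S_n-b)-\E\pi_0(G-b)|&\le C\theta\,t_\beta(b)+e^{-4\Lambda},\label{eq:local1}\\
\sum_{j=1}^d|\E(\pi_0\pi_j)(S_n-b)-\E(\pi_0\pi_j)(G-b)|&\le C\theta\beta^{-1}\Lambda^{1/2}\,t_\beta(b)+e^{-4\Lambda}.\label{eq:local2}
\end{align}
\end{proposition}

\begin{proof}
Let $w$ be a cell. We first show that
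\begin{equation}\label{eq:cell}
(1-C\theta)\,\E w(\sqrt{1+\kappa}\,G)-e^{-5\Lambda}\le\E w(S_n)\le(1+C\theta)\,\E w(\sqrt{1-\kappa}\,G)+e^{-5\Lambda},
\end{equation}
where $\kappa=C_0C_1\beta\eps$ and $C_1$ is the constant in Lemma~\ref{lem:T}. Let $K=\lceil C_2\Lambda\rceil$ with $C_2$ large and universal. For $c_1$ small, we have $\kappa\le\min\{1/4,1/\Lambda\}$, and Lemma~\ref{lem:T} applies with this $K$ and $\delta'=2\delta$. Let $T_H$ be the operator defined there.

Put $\Pi_0=\Sigma$ and $H_0=0$. For $1\le k\le n$, put
\[
\Pi_k=\E[Q\mid\F_{k-1}]-Q_k,\qquad H_k=\Sigma-\E[Q\mid\F_{k-1}].
\]
These matrices are $\F_{k-1}$-measurable, and
\[
\Pi_k\succeq0,\qquad\Pi_n=0,\qquad\|H_k\|_{\max}\le\delta,\qquad(\Pi_k+V_k)+H_k=\Pi_{k-1}+H_{k-1}.
\]
Take $(s,a)=(1-\kappa,1-2\kappa)$ and $Y_k=\{P_{s\Pi_k}T_{sH_k}w(S_k)\}^a$. By Lemma~\ref{lem:T}(a), Proposition~\ref{prop:key} applies to $T_{sH_k}w$ conditionally on $\F_{k-1}$. Using it and then Lemma~\ref{lem:T}(b), we get
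\[
\E[Y_k\mid\F_{k-1}]\le\{P_{s(\Pi_k+V_k)}T_{sH_k}w(S_{k-1})\}^a\le Y_{k-1}+Ce^{-K/2}.
\]
Here we used $|x^a-y^a|\le C|x-y|^{1/2}$ for $x,y\in[0,2]$ and $a\in[1/2,3/2]$. Since $w\le1$, Lemma~\ref{lem:T}(a) also gives $w(S_n)\le w(S_n)^a\le(1+C\beta^2\delta)Y_n$. Therefore
\[
\E w(S_n)\le(1+C\beta^2\delta)\big[\{\E w(\sqrt s\,G)\}^a+Cne^{-K/2}\big].
\]
For $(s,a)=(1+\kappa,1+2\kappa)$, the same steps give
\[
\E w(S_n)\ge(1-C\beta^2\delta)\big[\{\E w(\sqrt s\,G)\}^a-Cne^{-K/2}\big].
\]
For $z\in[0,1]$, considering the cases $z\ge e^{-K}$ and $z<e^{-K}$ shows that
\[
z^{1-2\kappa}\le e^{2\kappa K}z+e^{-K/2},\qquad z^{1+2\kappa}\ge e^{-2\kappa K}z-e^{-K}.
\]
Since $\kappa K\le C\theta\le C$, this proves \eqref{eq:cell} when $C_2$ is large enough.

Now sum \eqref{eq:cell} over the cells $\pi_j(\cdot-b)$, whose sum is $1-\pi_0(\cdot-b)$. By Lemma~\ref{lem:soft}(b), replacing $\sqrt{1\pm\kappa}\,G$ by $G$ changes the Gaussian expectation of this sum by at most $C\kappa\Lambda t_\beta(b)\le C\theta t_\beta(b)$. This gives \eqref{eq:local1}. For $w_j=(\pi_0\pi_j)(\cdot-b)$, inequality \eqref{eq:cell} gives
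\[
|\E w_j(S_n)-\E w_j(G)|\le C\theta\,\E w_j(G)+C\int_{1-\kappa}^{1+\kappa}\Big|\frac d{ds}\E w_j(\sqrt s\,G)\Big|\,ds+e^{-5\Lambda}.
\]
Summing over $j$ and using Lemma~\ref{lem:soft}(b) gives \eqref{eq:local2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega_0=\{\|Q-\Sigma\|_{\max}\le\delta\}$. We may assume $\P(\Omega_0)>0$. For $c$ small we have $\delta\le1/2$. On $\Omega_0$ we have $1-\delta\le Q_{11}\le n\eps^2$, and so
\begin{equation}\label{eq:epsn}
\eps\ge(2n)^{-1/2}.
\end{equation}

\medskip\noindent\textbf{Step 1: Reductions.}
Let $\alpha_k=\P(\Omega_0\mid\F_{k-1})$. Let $\tau$ be the largest $k\le n$ with $\alpha_1,\dots,\alpha_k>0$, and let $\tau=0$ if $\alpha_1=0$. Then $\{\tau\ge k\}\in\F_{k-1}$. Put $\bar Q_0=\Sigma$ and, on $\{\alpha_k>0\}$,
\[
\bar Q_k=\alpha_k^{-1}\,\E[Q\,1_{\Omega_0}\mid\F_{k-1}].
\]
We have $\bar Q_k\succeq Q_k$ and $\|\bar Q_k-\Sigma\|_{\max}\le\delta$. Thus $R=\bar Q_\tau-Q_\tau$ is positive semidefinite with diagonal entries at most $2$. The columns $r_1,\dots,r_d$ of $R^{1/2}$ satisfy $|r_i|_\infty\le\sqrt2$.

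Let $m=\lceil2/\eps^2\rceil\le4n$. Replace $\xi_k$ by $\xi_k1_{\{\tau\ge k\}}$. After time $n$, append $m$ increments $\pm r_i/\sqrt m$ for each $i$, with fresh independent fair signs. The new martingale has at most $5dn$ increments, all bounded by $\eps$, and its predictable quadratic variation is $\bar Q_\tau$. Since $\Omega_0\in\F_{n-1}$, we have $\tau=n$ and $R=0$ a.s.\ on $\Omega_0$. The new terminal value therefore equals $S_n$ on $\Omega_0$. At the cost of the term $\P(\Omega_0^c)$, we may assume that $\|Q-\Sigma\|_{\max}\le\delta$ a.s.

Next, pass to the vector $(S_n,-S_n)$ and delete the coordinates that $A$ does not constrain. Leaving aside the trivial cases $A=\emptyset$ and $A=\R^d$, we may assume that $\{x<b\}\subset A\subset\{x\le b\}$ for some finite $b$. We keep the letter $d$ for the new dimension and write $S$ for the new terminal value, while $n$ keeps its original meaning. After replacing $\Lambda$ by $4\Lambda$, the condition on $\Lambda$ in Proposition~\ref{prop:local} holds for the new martingale, even if its dimension is doubled once more.

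\medskip\noindent\textbf{Step 2: From one scale to the next.}
Write $\mathcal E(f)=\E f(S)-\E f(G)$, and let $f_{\beta,b}(x)=\pi_0(x-b)$, with parameter $\beta$ in \eqref{eq:softmax}. Put
\[
\beta_0=\Lambda^{3/2},\qquad\beta_*=\frac{c_1}{2(\eps\Lambda+\sqrt{\delta\Lambda})}.
\]
For $c$ small, $\beta_0\le\beta_*$. Fix $\beta\in[\beta_0,\beta_*]$ and define
\[
A_1(x)=\sum_{j=1}^de^{\beta(x_j-b_j)},\qquad A_2(x)=\sum_{j=1}^de^{2\beta(x_j-b_j)},\qquad
g_{u,v}=\frac1{1+e^{-u}A_1+e^{-v}A_2}.
\]
Let $L=5\Lambda$. From $A_2\le A_1^2\le dA_2$ we get
\begin{equation}\label{eq:ends}
0\le f_{\beta,b}-g_{0,L}\le\frac{e^{-L}A_2}{(1+A_1)^2}\le e^{-4\Lambda},\qquad
0\le f_{2\beta,b}-g_{L,0}\le\frac{e^{-L}A_1}{(1+A_2)^2}\le e^{-4\Lambda}.
\end{equation}
If $u,v\ge0$ and $x\le b-4\Lambda\beta^{-1}\one$, then $1-g_{u,v}(x)\le A_1+A_2\le e^{-3\Lambda}$. Since $\beta\ge\Lambda^{3/2}$, Lemma~\ref{lem:soft}(a) gives
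\begin{equation}\label{eq:mass}
\E\{1-g_{u,v}(G)\}+e^{-3\Lambda}\le2\,t(b-4\Lambda\beta^{-1}\one)\le Ct(b),\qquad u,v\ge0.
\end{equation}

The function $g_{u,v}$ is $\pi_0$ in dimension $2d$, evaluated at
\[
(x,2x)-(b+u\beta^{-1}\one,\;2b+v\beta^{-1}\one).
\]
In this notation, $\partial_ug_{u,v}=\sum_{j=1}^d\pi_0\pi_j$ and $\partial_vg_{u,v}=\sum_{j=d+1}^{2d}\pi_0\pi_j$. The martingale with increments $(\xi_k,2\xi_k)$ satisfies the hypotheses of Proposition~\ref{prop:local} with $2\eps$ and $4\delta$ in place of $\eps$ and $\delta$. Integrate \eqref{eq:local2} along the segment from $(0,L)$ to $(L,0)$, and use \eqref{eq:ends} and \eqref{eq:mass}. This yields
\begin{equation}\label{eq:step}
|\mathcal E(f_{2\beta,b})-\mathcal E(f_{\beta,b})|\le C(\eps\Lambda^{5/2}+\beta\delta\Lambda^{3/2})\,t(b)+C\Lambda e^{-4\Lambda}.
\end{equation}

\medskip\noindent\textbf{Step 3: Summing over scales.}
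Since $f_{\beta,b}\ge g_{0,0}$, inequality \eqref{eq:mass} shows that $t_{\beta_0}(b)\le Ct(b)$. By \eqref{eq:local1},
\[
|\mathcal E(f_{\beta_0,b})|\le C(\eps\Lambda^{5/2}+\delta\Lambda^3)\,t(b)+e^{-4\Lambda}.
\]
Let $N$ be the largest integer such that $\bar\beta:=2^N\beta_0\le\beta_*$. By \eqref{eq:epsn}, $N\le C\log n$. Also $\bar\beta\delta\Lambda^{3/2}\le\sqrt\delta\,\Lambda$ and $\delta\Lambda^3\le\sqrt\delta\,\Lambda^2$. Adding \eqref{eq:step} for $\beta=2^i\beta_0$, $0\le i<N$, we obtain
\begin{equation}\label{eq:fine}
|\mathcal E(f_{\bar\beta,b})|\le C\Delta\,t(b)+Ce^{-3\Lambda}\qquad\text{for all }b\in\R^d.
\end{equation}

\medskip\noindent\textbf{Step 4: Removing the smoothing.}
Let $h=4\Lambda/\bar\beta$. Then $h\sqrt\Lambda\le\min\{4,C\Delta\}$. Directly from \eqref{eq:softmax},
\begin{gather*}
1_A\le f_{\bar\beta,b+h\one}+e^{-3\Lambda}\le1_{\{x\le b+2h\one\}}+2e^{-3\Lambda},\\
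1_A\ge f_{\bar\beta,b-h\one}-e^{-3\Lambda}\ge1_{\{x\le b-2h\one\}}-2e^{-3\Lambda}.
\end{gather*}
By Lemma~\ref{lem:soft}(a), $t(b\pm h\one)\le Ct(b)$ and
\[
\P(G\le b+2h\one)-\P(G\le b-2h\one)\le(e^{Ch\sqrt\Lambda}-1)\,t(b)\le C\Delta\,t(b).
\]
Applying \eqref{eq:fine} at $b\pm h\one$ gives $|\mathcal E(1_A)|\le C\Delta\,t(b)+Ce^{-3\Lambda}$. Since $t(b)=\P(G\notin A)+e^{-3\Lambda}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BE}]
Take $\Lambda=\log(2dn)$. The bound is trivial if $\Delta>c$ or $\P(\Omega_0)=0$. Otherwise Theorem~\ref{thm:main} applies, and $e^{-\Lambda}\le1/n\le C\eps$ by \eqref{eq:epsn}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mom}]
Let $D=\log^{5/2}(2dn)\log n$, and let $N_q$ be the sum of moments in the statement. Fix $\eps>0$, and define
\[
\xi_k'=\xi_k1_{\{|\xi_k|_\infty\le\eps\}}-\E[\xi_k1_{\{|\xi_k|_\infty\le\eps\}}\mid\F_{k-1}],\qquad
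Y=\sum_k\E[|\xi_k|_\infty^q\mid\F_{k-1}].
\]
Then $|\xi_k'|_\infty\le2\eps$. Let $S_n'$ and $Q'$ be the corresponding sum and predictable quadratic variation. We have
\[
\|Q-Q'\|_{\max}\le2\sum_k\E[|\xi_k|_\infty^21_{\{|\xi_k|_\infty>\eps\}}\mid\F_{k-1}]\le2\eps^{2-q}Y.
\]
Similarly, $|S_n-S_n'|_\infty\le\eps^{1-q}Y$ when $\max_k|\xi_k|_\infty\le\eps$. By Markov's inequality, outside an event of probability at most $2\eps^{-q}N_q$,
\[
\max_k|\xi_k|_\infty\le\eps,\qquad Y\le\eps^q,\qquad\|Q-\Sigma\|_{\max}\le\eps^2.
\]
In that case $|S_n-S_n'|_\infty\le\eps$ and $\|Q'-\Sigma\|_{\max}\le3\eps^2$. Moving all faces of a rectangle by $\eps$ changes its Gaussian probability by at most $C\eps\sqrt{\log(2dn)}$, by Lemma~\ref{lem:soft}(a) applied to $(G,-G)$. Corollary~\ref{cor:BE} for $S_n'$ now gives
\[
\rho(S_n,G)\le C\eps D+C\eps^{-q}N_q.
\]
Choose $\eps=(N_q/D)^{1/(q+1)}$.
\end{proof}

\section{Lemmas and their proofs}\label{sec:lem}

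The first lemma says that Gaussian smoothing, however degenerate, preserves the class $\U(\beta)$ up to a constant. It holds for any norm.

\begin{lemma}\label{lem:closure}
If $U\in\U(\beta)$, then $\partial_v^2U\le\beta^2\|v\|^2$ for all $v$, and $U_\Pi:=-\log P_\Pi e^{-U}\in\U(3\beta)$ for all $\Pi\succeq0$.
\end{lemma}

\begin{proof}
Let $\|v\|=1$ and $k(t)=U(x+tv)$. By \eqref{eq:class}, $|k'|\le\beta$ and $k''(t)\ge e^{-\beta|t|}k''(0)$. Hence $2\beta\ge\int_\R k''\ge2k''(0)/\beta$, which is the first claim. It follows that $e^{-U}$ and its first two derivatives grow at most exponentially, so $U_\Pi\in C^2$. The Lipschitz bound passes to $U_\Pi$ with the same constant.

Put $M=\Pi^{1/2}$ and $W(z)=U(x+Mz)+|z|^2/2$. Let $\mu_x$ be the probability measure with density proportional to $e^{-W}$, and let $\mathcal L=\sum_i\partial_i^2-\langle\nabla W,\nabla\rangle$. Below, derivatives of $U$ are evaluated at $x+Mz$. Differentiation gives
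\[
\partial_u^2U_\Pi(x)=\int\partial_u^2U\,d\mu_x-\Var_{\mu_x}(f),\qquad f(z)=\partial_uU(x+Mz).
\]

The functions $\mathcal L\varphi$, $\varphi\in C_c^\infty$, are dense in the mean-zero subspace of $L^2(\mu_x)$. This is standard (see \citeal{p}{}); we recall the argument. If $f_0\in L^2(\mu_x)$ is orthogonal to all of them, then $m=f_0e^{-W}$ solves $\sum_i\partial_i^2m=-\operatorname{div}(m\nabla W)$ in distributions. So $f_0\in H^1_{\rm loc}$, and $f_0$ is a weak solution of $\mathcal Lf_0=0$. Testing with $\chi^2f_0$ for a cutoff function $\chi$ gives $\int\chi^2|\nabla f_0|^2d\mu_x\le4\int|\nabla\chi|^2f_0^2\,d\mu_x$. Letting $\chi$ increase to $1$ with $\sup|\nabla\chi|\to0$ shows that $f_0$ is constant.

Consequently,
\[
\Var_{\mu_x}(f)=\sup_{\varphi\in C_c^\infty}\int\{-2f\mathcal L\varphi-(\mathcal L\varphi)^2\}\,d\mu_x.
\]
Integration by parts and Bochner's identity give
\begin{align*}
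-\int f\mathcal L\varphi\,d\mu_x&=\int\langle\nabla^2U\,u,M\nabla\varphi\rangle\,d\mu_x,\\
\int(\mathcal L\varphi)^2d\mu_x&=\int\{\|\nabla^2\varphi\|_{\rm HS}^2+|\nabla\varphi|^2+\langle\nabla^2U\,M\nabla\varphi,M\nabla\varphi\rangle\}\,d\mu_x.
\end{align*}
Completing the square, we obtain
\[
\partial_u^2U_\Pi(x)=\inf_{\varphi\in C_c^\infty}\int\big\{\langle\nabla^2U\,(u-M\nabla\varphi),u-M\nabla\varphi\rangle+|\nabla\varphi|^2+\|\nabla^2\varphi\|_{\rm HS}^2\big\}\,d\mu_x.
\]
All three terms are nonnegative, so $U_\Pi$ is convex. Replacing $x$ by $x+v$ multiplies the density of $\mu_x$ by at most $e^{2\beta\|v\|}$ and the integrand by at most $e^{\beta\|v\|}$. Hence $\partial_u^2U_\Pi(x+v)\le e^{3\beta\|v\|}\partial_u^2U_\Pi(x)$.
\end{proof}

The next lemma provides a substitute for $P_H$ when the symmetric matrix $H$ has small entries but is indefinite. For an integer $K\ge1$, let
\[
\D_H=\frac12\sum_{k,l}H_{kl}\partial_k\partial_l,\qquad T_H=\sum_{m=0}^K\frac{\D_H^m}{m!}.
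\]

\begin{lemma}\label{lem:T}
There are universal constants $c,C_1$ such that the following holds. Let $w$ be a cell, let $K\beta^2\delta'\le c$, and let $H,H'$ be symmetric with $\|H\|_{\max},\|H'\|_{\max}\le\delta'$.
\begin{itemize}
\item[(a)] We have $|T_Hw-w|\le C\beta^2\delta'w\le w/2$ and $-\log T_Hw\in\U(C_1\beta)$.
\item[(b)] If $\Pi,\Pi'\succeq0$ and $\Pi+H=\Pi'+H'$, then $|P_\Pi T_Hw-P_{\Pi'}T_{H'}w|\le e^{-K}$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation, $w(y)=e^{\beta y_j}(\sum_{i=0}^de^{\beta y_i})^{-r}$ with $r\in\{1,2\}$. For an array $a$ on $\{0,\dots,d\}^m$, write $\langle a\rangle=\E a(I_1,\dots,I_m)$, where the $I_l$ are independent with law $(\pi_i(y))_{i=0}^d$. Let $\|a\|_\infty$ be the largest absolute entry of $a$. For $1\le k\le d$, differentiation gives $\partial_k(w\langle a\rangle)=\beta w\langle a\,c_k\rangle$, where
\[
c_k(i_1,\dots,i_{m+1})=1_{\{j=k\}}+\sum_{l\le m}1_{\{i_l=k\}}-(r+m)1_{\{i_{m+1}=k\}}.
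\]
Note that $\sum_k|c_k|\le2m+3$. Suppose that $H_1,\dots,H_m$ have entries bounded by $\delta'$. Iterating, we find an array $a$ with $2m$ indices, not depending on $y$, such that
\begin{equation}\label{eq:series}
\frac{\D_{H_1}\cdots\D_{H_m}w}{m!}=w\langle a\rangle,\qquad
\|a\|_\infty\le\frac{(\beta^2\delta'/2)^m(4m+1)^{2m}}{m!}\le(36m\beta^2\delta')^m.
\end{equation}

(a) By \eqref{eq:series}, $R:=T_Hw/w=1+\sum_{m=1}^K\langle a_m\rangle$, with $\sum_mm^2\|a_m\|_\infty\le C\beta^2\delta'$ when $c$ is small. For $u,v\in\R^d$, set $u_0=v_0=0$ and
\[
\mathcal V=\beta^2\Var(u_{I_1}),\qquad\ell=\beta|v|_\infty,\qquad X_u=\beta\sum_{l\le2m}(u_{I_l}-\E u_{I_l}).
\]
The law of $(I_1,\dots,I_{2m})$ is an exponential family in $y$. The derivatives of $\langle a_m\rangle$ in the directions $u,v$ are therefore the joint cumulants of $a_m$ with the corresponding variables $X_u,X_v$. We have $\E X_u^2=2m\mathcal V$ and $|X_v|\le4m\ell$. Expanding the cumulants in moments gives, with $\eta=C\beta^2\delta'$,
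\[
|\partial_u^i\partial_v^{i'}(R-1)|\le\eta\,\mathcal V^{i/2}\ell^{i'},\qquad i\in\{0,1,2\},\quad i'\in\{0,1\}.
\]
For $c$ small, $|R-1|\le1/2$, and $|\partial_u^i\partial_v^{i'}\log R|\le C\eta\,\mathcal V^{i/2}\ell^{i'}$ for the same $i,i'$.

The function $U=-\log w$ satisfies $|\partial_vU|\le3\ell$ and $\partial_u^2U=r\mathcal V$, and we have $|\partial_v\mathcal V|\le2\ell\mathcal V$. Thus, for $c$ small, $\tilde U=U-\log R$ satisfies
\[
|\partial_v\tilde U|\le C\ell,\qquad\partial_u^2\tilde U\ge\mathcal V/2,\qquad
|\partial_v\partial_u^2\tilde U|\le C\ell\mathcal V\le2C\ell\,\partial_u^2\tilde U.
\]
Gr\"onwall's inequality gives \eqref{eq:class} for $\tilde U$ with parameter $C_1\beta$.

(b) Put $\Pi^t=(1-t)\Pi+t\Pi'\succeq0$ and $H^t=(1-t)H+tH'$. Since $\Pi'-\Pi=H-H'$, the heat equation gives
\[
\frac d{dt}P_{\Pi^t}T_{H^t}w=\frac1{K!}P_{\Pi^t}\D_{H-H'}\D_{H^t}^Kw.
\]
By \eqref{eq:series} and $w\le1$, the absolute value of the right side is at most $2(K+1)(72c)^{K+1}$. This is at most $e^{-K}$ for $c$ small.
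\end{proof}

The last two lemmas concern Gaussian vectors only. In both, $\Lambda\ge\max\{1,\log(2d)\}$.

\begin{lemma}\label{lem:orthant}
Let $Y\sim N(0,\Gamma)$ with $\Gamma\succ0$ and $\Gamma_{jj}\ge1/2$ for all $j$. Put $\psi(b)=\P(Y\le b)$, $p_j=\partial_j\psi$ and $\bar t=1-\psi+e^{-3\Lambda}$. Let $\D=\sum_{k,l}\Gamma_{kl}\partial_k\partial_l$. Then, everywhere on $\R^d$,
\[
\sum_jp_j\le C\Lambda^{1/2}\bar t,\qquad|\D\psi|\le C\Lambda\bar t,\qquad\sum_j|\D p_j|\le C\Lambda^{3/2}\bar t.
\]
\end{lemma}

\begin{proof}
Standardizing the coordinates leaves $\D$ unchanged and divides $p_j$ by at most $\sqrt2$. So we may assume $\Gamma_{jj}=1$. Write $Y_j=\langle\nu_j,Z\rangle$ with linearly independent unit vectors $\nu_j$. Let $\mathcal K=\{z:\langle\nu_j,z\rangle\le b_j\text{ for all }j\}$, with facets $F_j$ and ridges $F_{jk}=F_j\cap F_k$. Then $p_j$ is the integral of the standard Gaussian density over $F_j$. Consider the sets
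\[
N_j=F_j+(0,\infty)\nu_j,\qquad N_{jk}=F_{jk}+(0,\infty)\nu_j+(0,\infty)\nu_k\quad(j<k).
\]
They lie outside $\mathcal K$. They are disjoint, because the nearest point of $\mathcal K$ is unique and the $\nu_j$ are linearly independent. Their total Gaussian measure is therefore at most $1-\psi$.

\emph{Facets.} We have
\[
\P(Z\in N_j)=p_j\int_0^\infty e^{-rb_j-r^2/2}dr\ge\frac{cp_j}{1+|b_j|}.
\]
Use this when $|b_j|\le5\sqrt\Lambda$, and use $p_j\le e^{-b_j^2/2}$ otherwise. This gives $\sum_jp_j\le C\Lambda^{1/2}\bar t$ and $\sum_j|b_j|p_j\le C\Lambda\bar t$. Differentiating $\P(\sqrt s\,Y\le b)=\psi(b/\sqrt s)$ at $s=1$ gives
\begin{equation}\label{eq:Dpsi}
\D\psi=-\sum_jb_jp_j,
\end{equation}
which proves the second bound.

\emph{Log-concavity.} Let $m_j$ be the barycenter of the Gaussian density on $F_j$. Adding $(\langle\nu_k,v\rangle)_k$ to $b$ translates $\mathcal K$ by $v$. Hence
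\begin{equation}\label{eq:bary}
\sum_k(\partial_kp_j)\nu_k=-p_jm_j,
\end{equation}
and $\D p_j=p_j|m_j|^2+p_j\D\log p_j$. Marginals of log-concave functions are log-concave (\citealp{Pre73}), so $p_j$ is log-concave in $b$ and $\D\log p_j\le0$. It follows that
\begin{equation}\label{eq:abs}
|\D p_j|\le2p_j|m_j|^2-\D p_j.
\end{equation}
Write $m_j=b_j\nu_j+m_j'$ with $m_j'\perp\nu_j$, and let $q_j=\sqrt{2\pi}\,e^{b_j^2/2}p_j$ be the conditional probability of $\mathcal K$ given $Y_j=b_j$. Jensen's inequality for $e^{\langle m_j',z\rangle}$ on $F_j$ gives $e^{|m_j'|^2}\le e^{|m_j'|^2/2}/q_j$. Thus $|m_j|^2\le2\log(1/p_j)$. Treating $p_j\ge e^{-8\Lambda}$ and $p_j<e^{-8\Lambda}$ separately, we get
\[
\sum_jp_j|m_j|^2\le C\Lambda^{3/2}\bar t.
\]
By \eqref{eq:abs}, it remains to bound $-\sum_j\D p_j$ from above.

\emph{Ridges.} Let $p_{jk}=\partial_kp_j\ge0$ for $k\ne j$. Taking the inner product of \eqref{eq:bary} with $\nu_j$ gives $\sum_k\Gamma_{jk}\partial_kp_j=-b_jp_j$. Hence $\partial_{\one}p_j=-b_jp_j+\sum_{k\ne j}(1-\Gamma_{jk})p_{jk}$. By \eqref{eq:Dpsi},
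\begin{equation}\label{eq:ridge}
-\sum_j\D p_j=\partial_{\one}\sum_jb_jp_j\le\sum_jp_j+\sum_{j<k}(b_j+b_k)(1-\Gamma_{jk})p_{jk}.
\end{equation}
Fix $j<k$ and write $\Gamma_{jk}=\cos\omega$ with $0<\omega<\pi$. Let $z$ be the point of $\operatorname{span}(\nu_j,\nu_k)$ with $\langle z,\nu_j\rangle=b_j$ and $\langle z,\nu_k\rangle=b_k$. Let $q_{jk}$ be the conditional probability of $\mathcal K$ given $(Y_j,Y_k)=(b_j,b_k)$. Then
\[
p_{jk}=\frac{q_{jk}e^{-|z|^2/2}}{2\pi\sin\omega},\qquad
(b_j+b_k)(1-\Gamma_{jk})\le2|z|\cos\tfrac\omega2\cdot2\sin^2\tfrac\omega2\le|z|\,\omega\sin\omega.
\]
The $(j,k)$ term of \eqref{eq:ridge} is thus at most $|z|\,\omega\,q_{jk}e^{-|z|^2/2}$. On the other hand, polar coordinates centered at $z$ give
\[
\P(Z\in N_{jk})\ge\frac{\omega q_{jk}e^{-|z|^2/2}}{2\pi}\int_0^\infty re^{-r|z|-r^2/2}dr\ge\frac{c\,\omega q_{jk}e^{-|z|^2/2}}{(1+|z|)^2}.
\]
The pairs with $|z|\le5\sqrt\Lambda$ therefore contribute at most $C\Lambda^{3/2}(1-\psi)$ to \eqref{eq:ridge}. The other pairs contribute at most $Cd^2e^{-6\Lambda}\le Ce^{-3\Lambda}$. This proves the third bound.
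\end{proof}

\begin{lemma}\label{lem:soft}
Let $G\sim N(0,\Sigma)$ with $\Sigma\succeq0$ and $\Sigma_{jj}\ge1$ for all $j$. Let $t$ and $t_\beta$ be as in Section~\ref{sec:proof}.
\begin{itemize}
\item[(a)] For $h\ge0$, we have $t(b-h\one)\le e^{Ch\sqrt\Lambda}\,t(b)$.
\item[(b)] Let $y_s=\sqrt s\,G-b$, where $|s-1|\le\min\{1/2,1/\Lambda\}$. Then
\begin{gather*}
\sum_{j=1}^d\E(\pi_0\pi_j)(y_s)\le C\beta^{-1}\Lambda^{1/2}t_\beta(b),\qquad
\Big|\frac d{ds}\E\pi_0(y_s)\Big|\le C\Lambda\,t_\beta(b),\\
\sum_{j=1}^d\Big|\frac d{ds}\E(\pi_0\pi_j)(y_s)\Big|\le C\beta^{-1}\Lambda^{3/2}t_\beta(b).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
All quantities are continuous in $\Sigma$. In (a) this is because the marginals have no atoms, and in (b) because the test functions have bounded derivatives. So we may assume $\Sigma\succ0$. Part (a) follows from the first bound of Lemma~\ref{lem:orthant} and Gr\"onwall's inequality.

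For (b), let $\gamma_0,\dots,\gamma_d$ be independent standard Gumbel variables, and let $\zeta_j=(\gamma_0-\gamma_j)/\beta$. Then $\pi_0(y)=\P(y\le\zeta)$. In the notation of Lemma~\ref{lem:orthant} with $\Gamma=s\Sigma$, this gives
\[
\E\pi_0(y_s)=\E\psi(b+\zeta),\qquad\beta\,\E(\pi_0\pi_j)(y_s)=\E p_j(b+\zeta).
\]
By the heat equation, differentiating in $s$ amounts to applying $\D/(2s)$ inside these expectations. Lemma~\ref{lem:orthant} then gives the three bounds with
\[
t_\beta(b,s):=\E\bar t(b+\zeta)=\E\{1-\pi_0(y_s)\}+e^{-3\Lambda}
\]
in place of $t_\beta(b)$. The second of them reads $|\partial_st_\beta(b,s)|\le C\Lambda t_\beta(b,s)$. Hence $t_\beta(b,s)\le Ct_\beta(b)$ in the stated range of $s$.
\end{proof}

\section{Proofs of the applications}\label{sec:proofapp}

\begin{proof}[Proof of Theorem~\ref{thm:yur}]
Let $R=2\sqrt{\log(2dn)}$, so that $\P(|G|_\infty>R)\le2de^{-R^2/2}\le1/n$. Divide $[0,R]$ into $m\le1+R/\eta$ intervals of length at most $\eta$, and take $(R,\infty)$ as one more interval. The probabilities that $|S_n|_\infty$ and $|G|_\infty$ lie in a given interval differ by at most $2\rho(S_n,G)$. The laws of the two interval labels are thus within $(m+1)\rho(S_n,G)$ in total variation. Couple the labels maximally, and draw $T$ from the law of $|G|_\infty$ given its label. Then $||S_n|_\infty-T|\le\eta$ unless the labels differ or $T>R$.
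\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:md}]
Apply Theorem~\ref{thm:main} with $A=[-x,x]^d$, $\eps=B/\sqrt n$, $\delta=B^2/n$ and $\Lambda=x^2+\log(2dn)$. Then $\Delta\le C\gamma_x$. The first coordinate alone gives $\P(|G|_\infty>x)\ge ce^{-x^2}$, so $e^{-\Lambda}\le Cn^{-1}\P(|G|_\infty>x)$. Finally, $n^{-1}\le C\gamma_x$ by \eqref{eq:epsn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Put $\sigma_{kj}^2=(\Sigma_k)_{jj}$. Consider the martingale indexed by the pairs $(k,j)\in I\times\{1,\dots,d\}$ whose $i$th increment has coordinates $\xi_{ij}1_{\{i\le k\}}/\sigma_{kj}$. Its increments are bounded by $\eps/\sigma$, and its terminal value is $(S_{kj}/\sigma_{kj})$. The entry of its predictable quadratic variation at $((k,j),(l,j'))$ is $(Q_{k\wedge l})_{jj'}/(\sigma_{kj}\sigma_{lj'})$. The correlation matrix of $(G_{kj})$ is given by the same formula with $\Sigma_{k\wedge l}$ in place of $Q_{k\wedge l}$. Apply Corollary~\ref{cor:BE}, in dimension at most $dn$, with $\eps/\sigma$ and $\delta/\sigma^2$ in place of $\eps$ and $\delta$.
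\end{proof}

\end{document}
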